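\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[margin=1.25in]{geometry}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mb}{\overline{\mathfrak{M}}}
\newcommand{\DM}{\overline{\mathcal{M}}}
\newcommand{\un}{\mathrm{unst}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
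\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Deligne--Mumford compactifications as pushouts]{Deligne--Mumford compactifications as pushouts: closed surfaces and positive boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Deligne--Mumford modular operad is obtained from the modular operad of framed Riemann surfaces by contracting its spaces of annuli and discs. The same description holds for properads, for positive-boundary properads, and for the symmetric monoidal $\infty$-categories they generate. This extends a theorem of Deshmukh to closed surfaces and to PROPs, and to field theories with no trace, whose state spaces need not be dualizable. For theories in chain complexes over a field of characteristic different from $2$, we also decide whether triviality of the circle action alone yields an extension to stable curves. It does when the copairing is nondegenerate, and it does not in general.
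\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}
A two-dimensional topological field theory (TFT) assigns operations on an object $V$ to families of Riemann surfaces with parametrized boundary. The annuli make the circle group $\TT$ act on $V$. Kontsevich proposed that the operations extend over the Deligne--Mumford compactifications when this action is homotopically trivial; see \cite[Section 11]{KS} and \cite[Section 1.1]{Des}. The theories that motivate the proposal live on Hochschild chains of Calabi--Yau categories. They are \emph{positive-boundary} theories: only surfaces with at least one output act, or dually only those with at least one input.

For genus $0$ and one output, the proposal was established in characteristic $0$ in \cite{DV,KMS}, and for spaces by Drummond-Cole \cite{DC}. Oancea and Vaintrob \cite{OV} treated one output in all genera and obtained the curves whose dual graph is a tree. Tu \cite{Tu} proved a statement in rational homology for stable modular operads.

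The closest result to ours is due to Deshmukh \cite[Theorem 1.4(2)]{Des}. He obtains the Deligne--Mumford properad from the properad of smooth surfaces by a homotopy pushout which trivializes the annuli. His theorem has two limitations.
\begin{itemize}
\item It omits the operations with no inputs and no outputs, and hence the spaces $\DM_g$. It also omits disjoint unions. The extension to closed surfaces is stated as an expectation in \cite[Remark 1.2]{Des}.
\item It starts from a theory in which surfaces without outputs act. This forces $V$ to be dualizable. For positive-boundary theories, \cite[Theorem 1.5]{Des} trivializes only the copairings, and reaches only the curves in which every irreducible component has an output.
\end{itemize}
We remove both limitations. We then examine the proposal in its literal form, where nothing is assumed beyond triviality of the circle action.

\subsection{Modular operads and properads}
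We work with unital, genus-graded modular operads in spaces, in the $\infty$-categorical sense. All surface types $(g,n)$ are allowed except the sphere and the torus, which carry no stable curves. Precise definitions are in Sections \ref{sec:overview} and \ref{sec:moduli}.

The \emph{TFT modular operad} $\M$ consists of the moduli spaces of surfaces with parametrized boundary. Its space of annuli is $\TT$ and its space of discs is a point. The \emph{Deligne--Mumford modular operad} $\Mb$ consists of the homotopy types of the stacks $\DM_{g,n}$, together with one annulus and one disc. Gluing in this disc forgets a marked point.

For a modular operad $P$ we write
\begin{itemize}
\item $P^{\un}$ for the part consisting of discs and annuli;
\item $P^\circ$ for the part obtained by deleting the discs;
\item $\Phi P$ for the underlying properad, with $\Phi P(g;n_-,n_+)=P(g,n_-+n_+)$;
\item $\partial_+P\subset \Phi P$ for the subproperad of operations with $n_+\geq 1$.
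\end{itemize}
A \emph{TFT} in a symmetric monoidal $\infty$-category $\cC$ is a $\Phi\M$-algebra, and a \emph{positive-boundary TFT} is a $\partial_+\M$-algebra. Algebras over $\Phi\Mb$ are homotopy coherent cohomological field theories with flat unit. Algebras over $\Phi\Mb^\circ$ are the same without the unit.

\subsection{Statements of the Theorems}

\begin{theorem}\label{thm:main}
Consider the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\M^{\un}\ar{r}\ar{d} & \Mb^{\un}\ar{d}\\
\M\ar{r} & \Mb .
\end{tikzcd}
\end{equation}
\begin{enumerate}
\item It is a homotopy pushout of modular operads.
\item Applying $\partial_+$ gives a homotopy pushout of properads.
\item Applying $\Phi$ gives a homotopy pushout of properads, including all closed surfaces of genus at least $2$. It remains one if its top row is replaced by $\partial_+\M^{\un}\to\partial_+\Mb^{\un}$.
\end{enumerate}
The squares in \textup{(2)} and \textup{(3)} induce homotopy pushouts of ungraded properads, with or without units, and of symmetric monoidal $\infty$-categories. All of these assertions also hold with $\M^\circ$ and $\Mb^\circ$ in place of $\M$ and $\Mb$.
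\end{theorem}

Deshmukh's theorem is the non-unital version of the first sentence of (3), with the closed surfaces discarded. Our proof does not use it. Part (2) reaches every stable curve with at least one output, with no dualizability assumption.

The theorem has the following concrete meaning. A positive-boundary TFT has an object $V$ with a $\TT$-action, a copairing and a unit:
\[ c\in \Map(\one,V\otimes V)^{hO(2)},\qquad \eta\in\Map(\one,V)^{h\TT}. \]
Any object with a symmetric copairing and a map from $\one$ gives such a triple, by inflation along $\TT\to 1$ and $O(2)\to\Sigma_2$. A \emph{trivialization} of $(V,c,\eta)$ is a point of the fibre of this inflation map. Trivializations of $(V,c)$ are defined in the same way.

\begin{corollary}\label{cor:main}
Let $Z$ be a positive-boundary TFT in any symmetric monoidal $\infty$-category.
\begin{enumerate}
\item The space of extensions of $Z$ to $\partial_+\Mb$ is the space of trivializations of $(V,c,\eta)$.
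\item The space of extensions of $Z|_{\partial_+\M^\circ}$ to $\partial_+\Mb^\circ$ is the space of trivializations of $(V,c)$.
\end{enumerate}
The same holds for a TFT, with $\Phi$ in place of $\partial_+$.
\end{corollary}

It remains to ask whether the condition on $c$ can be dropped.

\begin{theorem}\label{thm:circle}
Let $k$ be a field of characteristic different from $2$, and let $D(k)$ be its derived $\infty$-category.
\begin{enumerate}
\item Let $Z$ be a positive-boundary TFT in $D(k)$ with nondegenerate copairing. Then $Z|_{\partial_+\M^\circ}$ extends to $\partial_+\Mb^\circ$ if and only if the circle action is homotopically trivial. The same holds for every TFT in $D(k)$, with $\Phi$ in place of $\partial_+$.
\item There is a positive-boundary TFT on $V=H_*(S^1;k)$, with trivial circle action, whose restriction to $\partial_+\M^\circ$ does not extend to $\partial_+\Mb^\circ$.
\end{enumerate}
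\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{thm:circle}(1) holds in characteristic $2$. We also do not treat the twisted theories that account for a nonzero Calabi--Yau dimension. Theories with at least one input are covered by passing to $\cC^{\mathrm{op}}$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:overview} fixes conventions. Section \ref{sec:bar} expresses a pushout of modular operads as a two-sided bar construction, and removes the discs from it by a filtration. Section \ref{sec:moduli} defines $\M$ and $\Mb$ and compares them with the models of \cite{Des}. Section \ref{sec:modular} proves Theorem \ref{thm:main}(1). As in \cite{OV,Des}, that argument is local on the moduli space. The category of degenerations that appears there is a relative of the one used by Ebert and Giansiracusa \cite{EG}.

Section \ref{sec:properads} proves that $\partial_+$ and $\Phi$ preserve all pushouts, which gives the rest of Theorem \ref{thm:main}. The idea of comparing algebras with a copairing to algebras with a pairing goes back to Hinich and Vaintrob \cite{HV}. Comparisons between modular $\infty$-operads and symmetric monoidal $\infty$-categories, from work in progress of Barkan and Steinebrunner, are described in \cite{Ste}; we do not rely on them. Section \ref{sec:circle} proves Corollary \ref{cor:main} and Theorem \ref{thm:circle}.

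\section{An Overview of Modular Operads and Properads}\label{sec:overview}

\begin{notation}
All colimits, fibres and algebras are meant $\infty$-categorically. We write $|X_\bullet|$ for the realization of a simplicial space and $|\E|$ for the classifying space of an $\infty$-category.
\end{notation}

\subsection{Graphs}
A \emph{graph} is a finite connected graph with legs, in which each vertex $v$ has a genus $g_v\geq 0$. A \emph{flag} at $v$ is a half-edge or a leg at $v$. We also allow the \emph{exceptional graph}, which has no vertex and consists of two legs joined together.

The \emph{type} of a vertex is its genus together with its set of flags. The type of a graph $\Gamma$ is the pair $(g,J)$, where $g=b_1(\Gamma)+\sum g_v$ and $J$ is the set of legs. We write $(g,n)$ when only $n=|J|$ matters. The types $(0,0)$ and $(1,0)$ are excluded, both for vertices and for graphs.

The \emph{weight} $w(g,n)=2g-2+n$ of a graph is the sum of the weights of its vertices. A type is \emph{stable} if $w>0$. The only other types are the \emph{disc} $(0,1)$ and the \emph{annulus} $(0,2)$. A type is \emph{closed} if $n=0$. A closed vertex is always the whole graph.

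In a \emph{directed graph} every flag is an input or an output, every edge joins an output to an input, and there are no directed cycles. Its exceptional graph has one input and one output. Directed types are written $(g;n_-,n_+)$.

\subsection{Algebras}
Graph substitution defines a coloured operad in sets, as in \cite{GK} and \cite[Section 2.6]{Des}. Its colours are the types. Its operations are the isomorphism classes of graphs with orderings of the vertices, of the legs, and of the flags at each vertex. A \emph{modular operad} is an algebra in spaces over this operad, regarded as an $\infty$-operad. A \emph{properad} is defined in the same way from directed graphs. The exceptional graph provides the identity; omitting it gives the \emph{non-unital} notions. The functor $\Phi$ is restriction along the map of operads that forgets directions.

We use two standard facts; see \cite[Sections 3.1.3 and 3.2.3]{HA} and \cite[Section 5.5.8]{HTT}.
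\begin{enumerate}
\item[(A1)] The free algebra on a collection of spaces with symmetric group actions is, in type $t$, the colimit over the groupoid of graphs of type $t$ of the product of the spaces of vertex labels.

In particular, let $X$ be a set of \emph{generators}, each with a genus and a finite set of \emph{ports}. Then the free algebra $F(X)$ is the groupoid of \emph{$X$-graphs}. In an $X$-graph each vertex is labelled by a generator, and its flags are identified with the ports. Isomorphisms fix the legs, so an $X$-graph with a leg has no automorphisms.
\item[(A2)] Sifted colimits are computed type by type. The $\infty$-category of algebras is freely generated under sifted colimits by the $F(X)$ with $X$ finite. Similarly, diagrams $P\leftarrow R\to Q$ are generated under sifted colimits by the diagrams $F(X\sqcup Y)\leftarrow F(Y)\to F(Y\sqcup Z)$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
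Let $G$ be a functor from algebras to a cocomplete $\infty$-category, and suppose that $G$ preserves sifted colimits. Suppose that for every finite $X$, the object $GF(X)$ is the coproduct under $GF(\varnothing)$ of the objects $GF(x)$, $x\in X$. Then $G$ preserves all colimits as a functor to objects under $GF(\varnothing)$. In particular it preserves pushouts.
\end{lemma}
\begin{proof}
Apply (A2) and \cite[Proposition 5.5.8.15]{HTT}.
\end{proof}

\subsection{Ungraded properads and PROPs}\label{subsec:env}
Ungraded properads are defined from directed graphs without genus labels, with all arities allowed. Operadic left Kan extension along the map that forgets the genus gives a functor $L$ from properads to ungraded properads. It is a left adjoint, with or without units.

The space $LQ(n_-,n_+)$ is a colimit over a category of graphs and substitutions. This category splits according to the genus, and the corolla is terminal in each summand of allowed type. So $LQ(n_-,n_+)=\coprod_g Q(g;n_-,n_+)$, except that $LQ(0,0)$ has two further summands. These are the spheres and tori freely generated by the other operations. Barkan and Steinebrunner \cite{BS} show that the closed bordisms in the bordism category are freely generated in this way. So our convention loses nothing about TFTs, although no proof below uses this fact.

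Ungraded unital properads are the Segal $\infty$-properads whose space of colours is a point \cite[Section 7.1]{CH}. A pushout of these is also a pushout among all Segal $\infty$-properads. Indeed, a map from one of them to $Q$ is a colour of $Q$ together with a map to the restriction of $Q$ to that colour.

By \cite{BS}, complete Segal $\infty$-properads are equivalent to a subcategory of symmetric monoidal $\infty$-categories, whose inclusion has a right adjoint. Composing with completion gives the \emph{envelope} $\Env$, and $\Env\circ L$ preserves pushouts. A \emph{$Q$-algebra} in $\cC$ is a symmetric monoidal functor $\Env(LQ)\to\cC$. By adjunction, it is an object $V$ together with a map from $Q$ to the endomorphism properad of $V$. The latter has the space $\Map(V^{\otimes n_-},V^{\otimes n_+})$ in every genus.

\section{Pushouts via the Bar Construction}\label{sec:bar}

Throughout this section we fix a diagram $P\leftarrow R\to Q$ of modular operads and a type $t$.

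\subsection{Level graphs}

\begin{definition}
A \emph{$p$-level graph} is a graph with at least one vertex, in which each vertex has a level in $\{0,\dots,p+1\}$. Every edge must join consecutive levels, and every leg must be attached at level $p+1$. Vertices of level $0$ are \emph{white}, those of level $p+1$ are \emph{black}, and the others are \emph{grey}.
\end{definition}

Let $X_p$ be the space of $p$-level graphs of type $t$, with white vertices labelled by $P$, grey vertices by $R$, and black vertices by $Q$. That is, $X_p$ is the colimit of the product of the spaces of labels over the groupoid of such graphs.

These spaces form a simplicial space. The face $d_i$ contracts all edges between levels $i$ and $i+1$ and composes the labels. The degeneracy $s_i$ subdivides these edges by a new level of annuli labelled by identities. Composing all labels gives an augmentation $X_\bullet\to(P\sqcup_RQ)(t)$.

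Write a $1$-simplex as $(W,a,b)$, listing its white, grey and black parts. Its source is $(W,ba)$ and its target is $(aW,b)$. A composable pair consists of $(W,a,b)$ and $(W',a',b')$ with identifications $W'\simeq aW$ and $b\simeq b'a'$. This is the same as the $2$-simplex $(W,a,a',b')$, and likewise for longer strings. So $X_\bullet$ is a Segal space. Let $\E$ be its associated $\infty$-category; it has the same mapping spaces, and $|\E|\simeq|X_\bullet|$.

\begin{proposition}\label{prop:bar}
The map $|X_\bullet|\to (P\sqcup_R Q)(t)$ is an equivalence.
\end{proposition}
\begin{proof}
Both sides preserve sifted colimits of diagrams. By (A2) we may assume that the diagram is $F(A\sqcup B)\leftarrow F(B)\to F(B\sqcup D)$, with pushout $F(A\sqcup B\sqcup D)$.

Fix a graph $\Gamma$ in this pushout. The fibre of $X_\bullet$ over $\Gamma$ is a Segal space, and it suffices to find an initial object in it. Let $e_0$ be the following object. Its white vertices are the $A$-vertices of $\Gamma$, labelled by their corollas. Its black vertices are labelled by the components that remain when the $A$-vertices are cut out of $\Gamma$. An edge between two $A$-vertices, or a leg at an $A$-vertex, leaves an exceptional component.

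Let $(W,b)$ be any object over $\Gamma$. All $A$-vertices of $\Gamma$ lie in the labels of $W$, and no $D$-vertex does. Cutting the $A$-vertices out of these labels leaves a family $a$ of $B$-graphs, and hence a morphism $e_0\to(W,b)$. Conversely, the grey level of any such morphism over $\Gamma$ is canonically identified with $a$. So the space of these morphisms is contractible.
\end{proof}

\subsection{Removing the discs}
Let $\E^0\subset\E$ be the full subcategory of objects whose white vertices are all stable and whose black vertices are all annuli. Let $X^0_\bullet\subset X_\bullet$ consist of the simplices with all vertices in $\E^0$.

\begin{proposition}\label{prop:reduce}
Suppose that $R=P^{\un}$, that $Q$ is empty in all stable types, and that $R(0,1)\to Q(0,1)$ is an equivalence. Then
\[
(P\sqcup_RQ)(t)\simeq\begin{cases} Q(t) & \text{if $t$ is a disc or an annulus,}\\ |X^0_\bullet| & \text{if $t$ is stable,}\end{cases}
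\]
through the natural maps.
\end{proposition}

\begin{proof}
For an object $e$ of $\E$, put
\[ \kappa(e)=\sum_{v\text{ white}}\max(0,w(v)). \]
Grey and black vertices have weight at most $0$. Hence $\kappa$ does not increase along morphisms, and $\kappa\geq\kappa_0:=\max(0,w(t))$.

Call $e$ \emph{reduced} if all its white vertices are stable. A reduced object without white vertices is a single black vertex, and then $t$ is unstable. In any other reduced object each black disc is attached to a white vertex, and
\begin{equation}\label{eq:kappa}
\kappa(e)=w(t)+\#\{\text{black discs of }e\}.
\end{equation}

Consider a morphism $f\to e$ with $f$ reduced. A white vertex of $e$ may be a single grey vertex, and then it is unstable. Otherwise it is formed from white vertices of $f$ of total weight $w\geq1$, some grey annuli, and $d\geq0$ grey discs. In that case it contributes $\max(0,w-d)$ to $\kappa(e)$. Therefore
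\begin{equation}\label{eq:drop}
\kappa(e)<\kappa(f)\iff\text{some grey disc is attached to a white vertex of }f.
\end{equation}

Let $\E_m$ be the full subcategory where $\kappa\leq m$. Let $\E'_m\subset\E_m$ be the full subcategory of objects that are reduced or have $\kappa<m$.

\emph{Step 1: the inclusion $\E'_m\subset\E_m$ has a right adjoint.} Only objects $e=(W,b)$ with $\kappa(e)=m$ need attention. Split $W=W^s\sqcup W^u$ into its stable and unstable vertices. Since $R=P^{\un}$, we can regard $W^u$ as grey. The grey level $\mathrm{id}\sqcup W^u$ defines a morphism $e'\to e$, where
\[ e'=\big(W^s,\,b(\mathrm{id}\sqcup W^u)\big) \]
is reduced and $\kappa(e')=m$.

We claim that $\Map(f,e')\to\Map(f,e)$ is an equivalence for $f\in\E'_m$. If $\kappa(f)<m$, both spaces are empty. Otherwise $f$ is reduced and $\kappa(f)=\kappa(e)$. By \eqref{eq:drop}, every white vertex of $e$ that contains a white vertex of $f$ is stable. So the grey vertices not attached to white vertices of $f$ are identified, with their labels, with $W^u$. The remaining data of a morphism $f\to e$ are exactly those of a morphism $f\to e'$. This proves the claim.

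\emph{Step 2: $|\E_{m-1}|\to|\E'_m|$ is an equivalence for $m>\kappa_0$.} By Quillen's Theorem A it suffices to show that $f/\E_{m-1}$ is weakly contractible for every $f\in\E'_m$. This is clear if $\kappa(f)<m$. So let $f$ be reduced with $\kappa(f)=m$. It has a white vertex because $m>0$, and it has a black disc by \eqref{eq:kappa}.

A simplex of $f/\E$ is a decomposition of the black part of $f$ into levels. Each black vertex is decomposed independently, so
\[ f/\E\simeq\prod_{v\text{ black}}\cL_v, \]
where $\cL_v$ is the $\infty$-category of decompositions of $v$ and its label. The product has an initial object, so each $\cL_v$ is weakly contractible.

For a black disc $v$, let $\cL_v^*\subset\cL_v$ be the full subcategory where the flag of $v$ belongs to a grey disc. By connectedness, this grey disc is the whole decomposition of $v$. Thus $\cL^*_v$ is closed under outgoing morphisms. It is the fibre of $R(0,1)\to Q(0,1)$ over the label of $v$, so it is contractible.

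By \eqref{eq:drop}, $f/\E_{m-1}$ is the union, over the black discs $v$, of the subcategories
\[ \cL_v^*\times\prod_{v'\neq v}\cL_{v'}. \]
These are closed under outgoing morphisms, so their nerves cover the nerve of the union. There is at least one of them, and every intersection of them is a product of weakly contractible categories. Hence the union is weakly contractible.

Steps 1 and 2 give $|\E'_{\kappa_0}|\simeq|\E_{\kappa_0}|\simeq\colim_m|\E_m|\simeq|\E|$. If $t$ is stable, then $\E'_{\kappa_0}=\E^0$ by \eqref{eq:kappa}. If $t$ is unstable, the simplices of $\E'_0$ are single black vertices, and they form the constant simplicial space $Q(t)$. Proposition \ref{prop:bar} finishes the proof.
\end{proof}

\section{Modular Operads of Riemann Surfaces}\label{sec:moduli}

\subsection{Homotopy types of stacks}
The homotopy type $\Pi Z$ of a topological stack is the realization of the simplicial groupoid $[p]\mapsto Z(\Delta^p)$. The functor $\Pi$ preserves finite products, so it takes algebras in stacks to algebras in spaces. It takes quotients by finite groups to homotopy orbits. If $A\to Z$ is an atlas with \v Cech nerve $A_\bullet$, then $\Pi Z\simeq|\Pi A_\bullet|$. See \cite{Noo,CN}.

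\begin{lemma}\label{lem:local}
Let $Z$ be a topological stack with an \'etale atlas $A$. Let $Y_\bullet\to Z$ be an augmented simplicial stack with each $Y_p\to Z$ representable. Suppose that every point of $A$ has arbitrarily small open neighbourhoods $U$ for which $|\Pi(Y_\bullet\times_ZU)|\to\Pi U$ is an equivalence. Then $|\Pi Y_\bullet|\to\Pi Z$ is an equivalence.
\end{lemma}
\begin{proof}
By descent along the atlas we may replace $Z$ by $A_q$. This space is \'etale over $A$, so it has a basis $\mathcal B$ of open sets with the stated property. The members of $\mathcal B$ containing a given point form a cofiltered poset. The Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA} therefore gives $\Pi Z\simeq\colim_{\mathcal B}\Pi U$ and $\Pi Y_p\simeq\colim_{\mathcal B}\Pi(Y_p\times_ZU)$. Now interchange colimits.
\end{proof}

\subsection{The two modular operads}
For a stable type put $\Mb(g,J)=\DM_{g,J}$, and let $\Mb(0,1)$ and $\Mb(0,2)$ be points. To compose, represent these points by $(\PP^1,0)$ and $(\PP^1,0,\infty)$, glue along the marked points, and stabilize \cite{Knu}. The universal property of stabilization provides the coherence isomorphisms.

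For $\M$ we use the model of Kimura, Stasheff and Voronov \cite{KSV}. A \emph{phase} at a node is a real ray in the tensor product of the tangent lines of its two branches. For a stable type, $\M(g,J)$ is the stack of stable curves with a phase at every node and a tangent ray at every marked point. It is a $\TT^J$-bundle over the real oriented blow-up of $\DM_{g,J}$ along the branches of its boundary divisor.

Let $\M(0,1)$ be a point and let $\M(0,2)=\TT$. Here we use the canonical, symmetric identification $T_0\PP^1\otimes T_\infty\PP^1=\CC$ to turn two rays into an element of $\TT$.

To compose in $\M$, give each new node the product of the two rays as its phase, and then stabilize as follows.
\begin{itemize}
\item When a sphere with one special point is contracted, the phase at that point is forgotten.
\item When a sphere with two special points is contracted, the phases or rays at these points are multiplied, using $T_0\PP^1\otimes T_\infty\PP^1=\CC$.
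\end{itemize}
The result does not depend on the order of the contractions. It is continuous because the smoothing parameters of the nodes multiply in the same way.

Thus an annulus $\theta\in\TT$ acts by rotating a ray, and the identity is $1\in\TT$. Gluing rays $r$ and $r'$ through $\theta$ gives the phase $\theta\, r\otimes r'$. Forgetting phases and rays defines the map $\M\to\Mb$. From now on we apply $\Pi$ without mention when we regard these as algebras in spaces.

A graph of disc type has a vertex of disc type. A graph made of discs and annuli is a disc or an annulus, since spheres and tori are excluded. So $P^\circ$ and $P^{\un}$ are modular operads for every $P$.

\subsection{Comparison with surfaces with boundary}
Let $\M^{\fr}$ and $\Mb^{\fr}$ be the moduli stacks of smooth, respectively stable nodal, Riemann surfaces with analytically parametrized boundary, as in \cite[Section 4.1]{Des}. We leave out the annuli of modulus zero, which do not affect the homotopy types. We orient all parametrizations as the boundary and glue along $z\mapsto 1/z$. This gives non-unital modular operads, whose underlying properads, with the closed surfaces discarded, are those of \cite{Des}.

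\begin{proposition}\label{prop:models}
The maps $\M\to\Mb$ and $\M^{\fr}\to\Mb^{\fr}$ are equivalent as maps of non-unital modular operads.
\end{proposition}
\begin{proof}
Let $\widetilde\M$ be the stack of surfaces in $\Mb^{\fr}$ with a phase at each node. It is a non-unital modular operad by the rules above. There is a commutative diagram
\[
\begin{tikzcd}
\M^{\fr}\ar{r}{i}\ar{d} & \widetilde\M\ar{d} & \M\ar{l}[swap]{j}\ar{d}\\
\Mb^{\fr}\ar[equals]{r} & \Mb^{\fr} & \Mb\ar{l}[swap]{\bar\jmath}.
\end{tikzcd}
\]
Here $j$ and $\bar\jmath$ attach the centre of a unit disc to each marked point and stabilize. The map $j$ gives the new node the phase $r\otimes\partial_z$, where $r$ is the ray at the marked point. Two unit discs glue to a copy of $\PP^1$ that stabilization contracts, so these maps respect composition.

The stack $\Mb^{\fr}$ has charts $U\times\DD^E$, in which $\DD^E$ records the smoothing parameters of the nodes \cite[Section 5.2.1]{Des}. Over such a chart, $i$ is the inclusion
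\[ U\times((0,1)\times\TT)^E\subset U\times([0,1)\times\TT)^E. \]
So $i$ is an equivalence by Lemma \ref{lem:local}.

For $0\leq s<1$, let $H_s$ glue the annulus $\{zz'=s,\ |z|,|z'|\leq1\}$ to every boundary circle and stabilize. At $s=0$ we give the node the phase $\partial_z\otimes\partial_{z'}$. This homotopy extends to $s=1$ by the identity. We have $H_0\cong j\rho$, where $\rho$ caps each boundary circle by a disc marked at its centre with the positive real ray, and stabilizes. Moreover $\rho j\cong\mathrm{id}$. So $j$ is a homotopy equivalence. The same argument without phases applies to $\bar\jmath$.
\end{proof}

\section{From the TFT modular operad to the Deligne--Mumford modular operad}\label{sec:modular}

We now prove Theorem \ref{thm:main}(1), which says that the map
\[ \M\sqcup_{\M^{\un}}\Mb^{\un}\longrightarrow\Mb \]
is an equivalence. Proposition \ref{prop:reduce} applies to this pushout, since both spaces of discs are points. It also applies to the version without discs, where both are empty. It settles the unstable types. For a stable type $(g,J)$ the two versions give the same simplicial space $X^0_\bullet$. It remains to show that $|X^0_\bullet|\to\Pi\DM_{g,J}$ is an equivalence.

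\subsection{The simplicial stack}
A $p$-level graph occurs in $X^0_p$ exactly when
\begin{itemize}
\item its white vertices are stable;
\item its other vertices are annuli;
\item no grey vertex has both of its edges going up a level.
\end{itemize}
The last condition says that no unstable white vertex is created along the simplex.

Such a level graph arises from a graph $\Gamma$ with stable vertices as follows. Each leg of $\Gamma$ receives a rising chain of $p+1$ annuli. Each edge receives a \emph{height} $h\in\{1,\dots,p+1\}$ and a chain of $2h-1$ annuli, which rises to level $h$ and descends again. The white labels lie in $\M$, the grey labels lie in $\TT$, and the black labels are trivial.

Let $Y_p$ be the stack of these labelled level graphs. It is a finite disjoint union of quotients of products of moduli stacks and circles by finite groups. Hence $\Pi Y_p\simeq X^0_p$. The $Y_p$ form a simplicial stack over $\DM_{g,J}$, and each $Y_p\to\DM_{g,J}$ is representable.

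\subsection{The fibres}
Fix a stable curve $\Sigma$ with set of nodes $E$. A point of $Y_p$ over $\Sigma$ consists of
\begin{itemize}
\item a subset $K\subset E$, corresponding to the edges of $\Gamma$, and a height for each node in $K$;
\item a phase at each node outside $K$;
\item a ray at each marked point, and at both branches of each node in $K$;
\item the grey labels.
\end{itemize}
The face and degeneracy maps act on each node and each marked point separately. So the fibre of $Y_\bullet$ over $\Sigma$ is a product of simplicial spaces, one for each marked point and one for each node.

At a marked point, a $p$-simplex is a ray and $p$ rotations. Equivalently, it is a sequence of $p+1$ rays.

At a node of height $h\leq p$, it is a pair of rays, $h-1$ pairs of rotations, and one more element of $\TT$. Equivalently, it is a sequence of $h$ pairs of rays followed by a phase, which we repeat to obtain $p+1$ terms. At a node of height $p+1$ it is a sequence of $p+1$ pairs of rays. At a node outside $K$ it is a single phase, again repeated $p+1$ times.

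In these descriptions the faces delete a term of the sequence and the degeneracies repeat a term. Placing a fixed ray, or a fixed pair of rays, at the start of the sequence is therefore an extra degeneracy. So each factor has contractible realization, and hence so does the fibre.

\subsection{Neighbourhoods of the fibres}
A point of an \'etale atlas of $\DM_{g,J}$ lying over $\Sigma$ has arbitrarily small polydisc neighbourhoods $U=\DD^E\times\DD^{m}$ centred at that point. Here the coordinate $t_\nu$ smooths the node $\nu$.

The space $Y_p\times_{\DM_{g,J}}U$ is a disjoint union over the subsets $K\subset E$ and their heights. Each summand is a torus bundle over
\[ \prod_{\nu\in K}\{0\}\times\prod_{\nu\in E\setminus K}\big([0,1)\times\TT\big)\times\DD^m, \]
where $[0,1)\times\TT$ is the real oriented blow-up of the $t_\nu$-disc. Radial contraction of the base shows that the inclusion of the fibre over the centre of $U$ is a homotopy equivalence. This holds for every $p$, so $|\Pi(Y_\bullet\times_{\DM_{g,J}}U)|$ is contractible.

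Lemma \ref{lem:local} now gives $|X^0_\bullet|\simeq\Pi\DM_{g,J}$. This proves Theorem \ref{thm:main}(1), with and without discs. \qed

\section{From modular operads to properads}\label{sec:properads}

The results of this section hold for all modular operads. The initial modular operad $F(\varnothing)$ is a single annulus. So $C=\Phi F(\varnothing)$ consists of an identity, a pairing and a copairing, and $C_+=\partial_+F(\varnothing)$ consists of an identity and a copairing. By (A1), $C_+$ is free on one copairing with trivial $\Sigma_2$-action. Both $\Phi$ and $\partial_+$ preserve sifted colimits.

For a generator $x$ and a set $S$ of its ports, let $x_S$ be the directed generator whose outputs are $S$ and whose other ports are inputs.

\subsection{Positive boundary}
Let $\Gamma$ be a graph whose legs are divided into inputs and outputs, with at least one output. Call a set $S$ of flags \emph{admissible} if
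\begin{enumerate}
\item it contains a flag at every vertex;
\item it contains no input leg, and at most one flag of each edge;
\item directing each edge that meets $S$ away from its flag in $S$ creates no directed cycle.
\end{enumerate}
A subset of an admissible set is admissible as soon as it satisfies (1).

\begin{lemma}\label{lem:flows}
The poset of admissible sets, ordered by inclusion, is weakly contractible.
\end{lemma}
\begin{proof}
For the exceptional graph the poset is a point. Otherwise choose a spanning tree rooted at an output leg. This gives an ordering $v_1,\dots,v_r$ of the vertices and a flag $h_i$ at each $v_i$, such that $h_1$ is an output leg and $h_i$ leads to an earlier vertex for $i>1$.

Let $\mathcal P_i$ be the poset of admissible sets whose only flag at $v_j$ is $h_j$, for all $j\leq i$. Then $\mathcal P_0$ is the whole poset and $\mathcal P_r$ is a point.

For $S\in\mathcal P_{i-1}$, the set $\alpha(S)=S\cup\{h_i\}$ is admissible. This is clear for $i=1$. For $i>1$, the flag opposite to $h_i$ lies at some $v_j$ with $j<i$. It is not $h_j$, so it is not in $S$. Also, no directed path leaves $\{v_1,\dots,v_{i-1}\}$, so no cycle is created.

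Let $\beta(S)\in\mathcal P_i$ be obtained from $\alpha(S)$ by deleting the other flags at $v_i$. The maps $\alpha$ and $\beta$ preserve the order, $\beta$ is the identity on $\mathcal P_i$, and $S\subset\alpha(S)\supset\beta(S)$. Hence $\mathcal P_i\subset\mathcal P_{i-1}$ is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:plus}
The functor $\partial_+$ preserves colimits as a functor to properads under $C_+$.
\end{proposition}
\begin{proof}
Let $X$ be a finite set of generators. Let $I_X$ be the poset of pairs $(x,S)$, where $x\in X$ and $S$ is a non-empty set of its ports, ordered by reverse inclusion for each $x$. For $S\supset S'$ there is a map
\[ C_+\sqcup F(x_S)\longrightarrow C_+\sqcup F(x_{S'}), \]
which sends $x_S$ to $x_{S'}$ with a copairing attached to each port in $S\setminus S'$. These maps form a diagram of set-valued properads under $C_+$ and over $\partial_+F(X)$. We claim that
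\begin{equation}\label{eq:pluscolim}
\colim_{(x,S)\in I_X}\ C_+\sqcup F(x_S)\ \simeq\ \partial_+F(X)
\end{equation}
in properads under $C_+$. Since $I_X=\coprod_x I_{\{x\}}$, the proposition then follows from Lemma \ref{lem:criterion}.

The colimit is the realization of its simplicial replacement, and this realization is computed type by type. In degree $p$ the replacement is $C_+\sqcup F(Y_p)$, where $Y_p$ has one copy of $x_{S_0}$ for each chain $S_0\supset\dots\supset S_p$ of non-empty sets of ports of each $x$. By (A1), it is the groupoid of directed graphs built from these generators and from copairing vertices with unordered outputs. Such graphs have an output leg, so the groupoid is a set.

Erase the copairing vertices. What remains is an $X$-graph $\Gamma$ with a chain $S_0\supset\dots\supset S_p$ of sets of flags, each meeting every vertex, such that $S_0$ is admissible. Conversely, these data determine the directed graph: put a copairing on each edge and each output leg that misses $S_0$. The exceptional graph corresponds to the identity or to a lone copairing.

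All the $S_i$ are then admissible, and the simplicial operators delete or repeat terms of the chain. So the fibre over $\Gamma\in\partial_+F(X)$ is the nerve of the poset of admissible sets, with its order reversed. Lemma \ref{lem:flows} proves \eqref{eq:pluscolim}.
\end{proof}

\subsection{All surfaces}
Let $x^{\mathrm{out}}$ be the directed generator in which all ports of $x$ are outputs.

\begin{proposition}\label{prop:phi}
For every set $X$ of generators, $C\sqcup F(X^{\mathrm{out}})\to\Phi F(X)$ is an equivalence. Hence $\Phi$ preserves colimits as a functor to properads under $C$.
\end{proposition}
\begin{proof}
Let $Q$ be any properad. Consider directed graphs with two kinds of vertices, labelled by $X^{\mathrm{out}}$ and by $Q$. Require that every edge goes from the first kind to the second, and that every leg is attached to the second kind. Composition maps the space of these labelled graphs to $Q\sqcup F(X^{\mathrm{out}})$.

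This map is an equivalence. Indeed, both sides preserve sifted colimits in $Q$. For free $Q$, the inverse cuts the $X^{\mathrm{out}}$-vertices out of a graph and takes the remaining components, exceptional ones included, as the $Q$-labels.

Now take $Q=C$. Every $C$-vertex is bivalent, and its label is determined by its type. Erasing the $C$-vertices gives an $X$-graph with its legs divided into inputs and outputs. Conversely, put a pairing on each edge and each input leg of such an $X$-graph, and an identity on each output leg. The exceptional graph corresponds to a lone $C$-vertex. These constructions are inverse equivalences of groupoids. The last assertion follows from Lemma \ref{lem:criterion}.
\end{proof}

For $P=\M$, the next result is a variant of \cite[Theorem 1.4(1)]{Des}, with a pairing adjoined in place of a trace.

\begin{proposition}\label{prop:pairing}
For every modular operad $P$, the map $C\sqcup_{C_+}\partial_+P\to\Phi P$ is an equivalence in all types that are not closed.
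\end{proposition}
\begin{proof}
Both sides preserve colimits as functors to properads under $C$. Closed generators affect neither side in the types under consideration. By (A2) it therefore suffices to treat $P=F(x)$, where $x$ has at least one port. By \eqref{eq:pluscolim}, the source is then $\colim_S\, C\sqcup F(x_S)$.

In any properad under $C$, attaching a copairing to an input is an equivalence of spaces of operations. Its inverse attaches a pairing. By the Yoneda lemma, all maps in the diagram are equivalences. The indexing poset has an extreme element, the set of all ports, so it is weakly contractible. Hence the colimit is $C\sqcup F(x^{\mathrm{out}})$, which is $\Phi F(x)$ by Proposition \ref{prop:phi}.
\end{proof}

\subsection{Forgetting identities}
The monad used in \cite{Des} has no exceptional graph. The following statement lets us pass to that convention.

\begin{proposition}\label{prop:units}
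The forgetful functor $G$ from properads to non-unital properads preserves pushouts.
\end{proposition}
\begin{proof}
Write $F'$ for the free non-unital properad, and put $I=GF(\varnothing)$. This is a single point $\iota$ in type $(0;1,1)$.

Let $A$ be a non-unital properad concentrated in that type. Then $A\sqcup F'(X)$ consists of $A$ together with the non-exceptional directed $X$-graphs in which each edge and leg has a label in $A\sqcup\{*\}$. Indeed, this is true for free $A$, and both sides preserve sifted colimits in $A$.

Let $\epsilon_X$ be the endomorphism of $I\sqcup F'(X)$ under $I$ that attaches $\iota$ to every port of every generator. On graphs, it changes every label to $\iota$. The colimit of its iterates is therefore $GF(X)$. Since $\epsilon_X$ is the coproduct under $I$ of the maps $\epsilon_{\{x\}}$, Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
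Part (1) was proved in Section \ref{sec:modular}. Propositions \ref{prop:plus} and \ref{prop:phi} then give (2) and the first sentence of (3).

The modular operads $\M^{\un}$ and $\Mb^{\un}$ are empty in closed types, so for them the map of Proposition \ref{prop:pairing} is an equivalence in all types. Thus $\Phi\M^{\un}\to\Phi\Mb^{\un}$ is the cobase change of $\partial_+\M^{\un}\to\partial_+\Mb^{\un}$ along $\partial_+\M^{\un}\to\Phi\M^{\un}$. Pasting pushouts gives the second sentence of (3).

The assertions about ungraded properads and symmetric monoidal $\infty$-categories follow from Section \ref{subsec:env} and Proposition \ref{prop:units}. Every step applies equally to $\M^\circ\to\Mb^\circ$. \qed

\begin{remark}
Discarding closed operations preserves free algebras and sifted colimits, and hence preserves pushouts. Together with Proposition \ref{prop:models}, this recovers \cite[Theorem 1.4(2)]{Des} in its $\infty$-categorical form.
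\end{remark}

\section{Trivializing only the circle action}\label{sec:circle}

\subsection{Proof of Corollary \ref{cor:main}}
The properad $\partial_+\M^{\un}$ is concentrated in the types $(0;1,1)$, $(0;0,2)$ and $(0;0,1)$. A directed graph whose vertices have these types is a chain, a copairing followed by two chains, or a disc followed by a chain. It again has one of these types. So $\partial_+\M^{\un}$ is the left Kan extension of its restriction to these three colours.

An algebra for the three colours consists of a monoid $A$, a space with an action of $A\wr\Sigma_2$, and a space with an action of $A$. For $\partial_+\M^{\un}$ these are $\TT$, the circle $\M(0,2)$, and a point. The group $\TT\wr\Sigma_2$ acts transitively on $\M(0,2)$, with stabilizer
\[ \{(\lambda,\lambda^{-1})\}\rtimes\Sigma_2=O(2). \]
Hence a $\partial_+\M^{\un}$-algebra is exactly a triple $(V,c,\eta)$ as in the introduction.

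In the same way, a $\partial_+\Mb^{\un}$-algebra is an object with a symmetric copairing and a map from $\one$, and restriction is inflation. Deleting the discs deletes $\eta$. The corollary follows by mapping the pushouts of Theorem \ref{thm:main} into $\cC$. \qed

\subsection{Proof of Theorem \ref{thm:circle}(1)}
An extension trivializes the circle action, because $\Mb(0,2)$ is a point. The copairing of a TFT is nondegenerate, because the pairing is inverse to it. By Corollary \ref{cor:main}, it remains to trivialize $(V,c)$ when the action is trivial and $c$ is nondegenerate. We use the square-root normalization that underlies the known existence of splittings of the Hodge filtration compatible with the pairing; compare \cite[Definition 2.4]{ST} and the remark after it.

Identify $V$ with a graded vector space $H$ with trivial action. It is finite-dimensional, since $V$ is dualizable. Let $u\in H^2(B\TT;k)$ be the generator, and let $\tau$ be the symmetry of $H\otimes H$. Since $2$ is invertible, $\pi_0\Map(k,H\otimes H)^{hO(2)}$ is the space of elements $c(u)\in(H\otimes H)[u]$ of total degree $0$ with $\tau c(-u)=c(u)$. The inflated classes are the constant ones. Each invertible $R(u)\in\End(H)[u]$ of degree $0$ represents an equivariant automorphism of $H$, and it acts on these classes by $R(u)\otimes R(-u)$.

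Put $c_0=c(0)$. By nondegeneracy, $c(u)=(S(u)\otimes1)c_0$ for a unique $S(u)$ of degree $0$ with $S(0)=1$. For an even endomorphism $A$, define $A^*$ by $(A^*\otimes 1)c_0=(1\otimes A)c_0$. Put $A(u)^\dagger=A(-u)^*$. This is an anti-involution, and the symmetry of $c(u)$ says that $S^\dagger=S$. The automorphism $R$ changes $S$ to $RSR^\dagger$.

The element $S-1$ is nilpotent, because it is divisible by $u$, has degree $0$, and $H$ is bounded. The binomial series for the exponent $-1/2$ has coefficients in $\mathbb Z[1/2]$. So $R=S^{-1/2}$ is defined, and it satisfies $R^\dagger=R$ and $RSR^\dagger=1$. Thus $(V,c)$ is equivalent to the inflation of $(H,c_0)$. \qed

\subsection{Proof of Theorem \ref{thm:circle}(2)}
We first map $\partial_+\M$ to a smaller properad $\cR$, and then let $\cR$ act on $V$.

\subsubsection{The properad $\cR$}
Let $B$ be the quotient stack $[\TT/\TT^2]$ for the action $(\lambda_1,\lambda_2)\cdot\theta=\lambda_1\lambda_2\theta$. The group $\Sigma_2$ acts on it by exchanging the factors of $\TT^2$. Then $\Pi B\simeq B\TT$, and $\Sigma_2$ acts on $H^2(\Pi B;k)$ by $-1$.

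Put $\cR(0;n,2)=B$, with $\Sigma_2$ permuting the outputs and the permutations of the inputs acting trivially. Let $\cR$ be a point in every other type with $n_+\geq 1$, and empty for $n_+=0$.

The number $g+n_+-1$ is additive over the vertices of a directed graph. So a graph of type $(0;n,2)$, all of whose vertices have outputs, is a tree with exactly one vertex $v$ having two outputs. These two outputs lead to the two output legs. Define composition along this graph to be the identity of $B$. All other compositions land in points. This makes $\cR$ a properad.

\subsubsection{The map $\partial_+\M\to\cR$}
For $y\in\partial_+\M(0;n,2)$, let $\theta(y)\in\M(0,2)=\TT$ be the annulus obtained by gluing a disc to every input. We send $y$ to the image of $\theta(y)$ in $B$.

Consider a composite $y$ along a tree as above, with label $y_v$ at $v$. After discs are glued to all input legs, the parts of the tree beyond the two outputs of $v$ become annuli $\lambda_1,\lambda_2\in\TT$. The parts before the inputs of $v$ become discs. Hence
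\[ \theta(y)=\lambda_1\lambda_2\,\theta(y_v). \]
The pair $(\lambda_1,\lambda_2)$ is an isomorphism in $B$ between the images of $y_v$ and $y$. These pairs multiply under substitution of graphs. So we have defined a map of properads in stacks.

\subsubsection{The action of $\cR$}
Let $V=k\oplus kx$, with $x$ in homological degree $1$, $x^2=0$, and zero differential. Let $\varepsilon\colon V\to k$ be the augmentation. Model $\Pi B$ by a simplicial set with a $\Sigma_2$-action. By averaging, choose a normalized $2$-cocycle $\upsilon$ on it that represents $u$ and changes sign under $\Sigma_2$. Let the normalized chains on $\cR$ act as follows.
\begin{itemize}
\item The point of type $(0;n,1)$ acts by the $n$-fold product, which is the unit for $n=0$.
\item A chain $\sigma$ of type $(0;n,2)$ acts by
\[ a_1\otimes\dots\otimes a_n\longmapsto\upsilon(\sigma)\,\varepsilon(a_1\cdots a_n)\;x\otimes x. \]
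\item All other types act by zero.
\end{itemize}
These are chain maps. They are equivariant, since $\upsilon$ and $x\otimes x$ both change sign under $\Sigma_2$. They respect compositions of type $(0;n,1)$ because $V$ is commutative and associative. They respect those of type $(0;n,2)$ because $\varepsilon$ is multiplicative and $xa=\varepsilon(a)x$.

We must also check that a graph of any other type acts by zero. We may assume that all its vertices have genus $0$ and one or two outputs. Follow the outputs of the two-output vertices forward. If one of them reaches another two-output vertex, the operation vanishes because $\varepsilon(x)=0$. If two of them meet, it vanishes because $x^2=0$. If neither happens, connectedness forces the graph to be a tree with at most one two-output vertex, which is a case already treated.

Through the Dold--Kan enrichment of chain complexes, this strict action gives an $\cR$-algebra in $D(k)$. Let $Z$ be the resulting positive-boundary TFT.

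\subsubsection{The obstruction}
The circle action of $Z$ is trivial, because it factors through the point $\cR(0;1,1)$. On copairings, $\partial_+\M\to\cR$ is the quotient map $\TT\to B$. So the equivariant copairing of $Z$ is
\[ c(u)=\pm\,u\;x\otimes x. \]
This class is nonzero, while its underlying non-equivariant copairing $c(0)$ is zero.

Suppose that $(V,c)$ were equivalent to the inflation of a pair $(V',c')$. Then $c'$ would be zero non-equivariantly. As $2$ is invertible, it would be zero in $\pi_0\Map(k,V'\otimes V')^{h\Sigma_2}$, and so $c$ would be zero. This is a contradiction. By Corollary \ref{cor:main}(2), $Z|_{\partial_+\M^\circ}$ does not extend to $\partial_+\Mb^\circ$. \qed

\end{document}
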